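# On complete integrability of multidimensional generalizations of classical $C$- and $S$-integrable nonlinear PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zenchuk constructed particular solutions to multidimensional matrix PDEs of $C$- and $S$-type and asked whether some of these equations are completely integrable. We show that some are. In every dimension $D\ge4$ we give equations of his $C$-type class for which a linear integral equation yields every local analytic solution. His own algorithm cannot do this for any nonlinear equation of that class with $D\ge3$. For diagonal coefficients we find and solve all $C$-type equations whose Cauchy problem with entire data always has a meromorphic solution. The multidimensional $N$-wave equation in general position has this property exactly when it reduces to the classical (2+1)-dimensional one.

## 1 Introduction

Since the work [1], several methods have produced completely integrable first order matrix PDEs. Among them are $(a)$ the Hopf–Cole substitution, which gives $C$-integrable equations [2, 3]; $(b)$ the dressing method, which gives $S$-integrable equations such as the (2+1)-dimensional $N$-wave equation [4, 5]; $(c)$ factorization along a family of planes, which gives the self-dual Yang–Mills equation (SDYM) and its higher dimensional analogues [6, 7].

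Zenchuk [8] introduced the following equations for an $n\times n$ matrix field $V$, with constant matrix coefficients:

$$\sum_{m=1}^D\big(V_{t_m}+VC^{(m)}V\big)B^{(m)}=0,\tag{1}$$

$$\sum_{m_1,m_2}L^{(m_1)}\big(V_{t_{m_1m_2}}+VC^{(m_1m_2)}V\big)R^{(m_2)}=0.\tag{2}$$

He obtained particular solutions by a dressing algorithm. A rough estimate suggested that it might supply arbitrary functions of $D-1$ variables, and complete integrability was left open. His later papers concern different equations. In [9], a $D^2$-dimensional equation is solved with arbitrary functions of only $D-2$ variables. In [10], a linearizable system for several matrix fields is found, which loses complete integrability when reduced to one field.

We work over $\mathbb C$ and assume that noncharacteristic hyperplanes exist. We use the following form of the Painlevé property.

> **Property (M).** For all entire Cauchy data on any noncharacteristic hyperplane, the local solution extends to a meromorphic function on the whole space.

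A dressing formula built from the inverse of a Fredholm operator that is entire in $t$ produces only meromorphic solutions. So no such formula can give the general solution when (M) fails.

Our results are as follows.

1. For every $D\ge4$, eq. (1) has an explicit family of $D$-dimensional members with a Lax pair and property (M). A dressing formula gives their general solution, which contains $n^2$ arbitrary functions of $D-1$ variables (Theorems 2.3, 2.4). The simplest example is
$$q_{x_0}=u_{y_0},\qquad v_{x_1}=p_{y_1},\qquad v_{x_0}-p_{y_0}=u_{y_1}-q_{x_1}=uv-pq.\tag{3}$$

2. For $D\ge3$, the algorithm of [8] misses an open set of Cauchy data for every nonlinear eq. (1). For generic coefficients (M) fails (Theorems 2.1, 2.2).

3. For eq. (1) with diagonal coefficients we give a necessary and sufficient condition for (M), for all $n$ and $D$, and solve the equations that satisfy it (Theorem 2.5).

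4. The four-dimensional Liouville system of [8] does not have (M). The multidimensional $N$-wave equation of [8], in general position, has it only in the classical case (Theorems 3.1, 3.2).

Several tools are borrowed. The Lax pairs below are of Ward's type [7], and their integration by factorization follows [4, 6]. A product $aKb$ with a constant rectangular $K$ was used in [11]; our $K$ depends on the spectral parameter. Deriving meromorphy from factorization goes back to Ward [12]; see also Domrin [13]. Branching tests originate in Painlevé analysis [14] and were applied to coupled triads of ODEs in [15]. Other obstructions to multidimensional integrability are in [16, 17]. In particular, Fokas [17] reduced to 2+1 dimensions the $N$-wave equations arising from a multidimensional scattering problem. We assume no linear problem in our classification.

Eq. (1) is studied in Sec. 2 and eq. (2) in Sec. 3. Conclusions are given in Sec. 4.

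## 2 Generalizations of $C$-integrable PDEs

### 2.1 Starting equations

We identify constant vector fields with vectors. For a linear form $\phi=\sum k_mt_m$ put $B(\phi)=\sum k_mB^{(m)}$. The hyperplanes $\phi=\mathrm{const}$ are noncharacteristic for eq. (1) when $\det B(\phi)\ne0$. A prime denotes $d/d\phi$.

We use two known facts.

* A holomorphic family of Fredholm operators on $\mathbb C^D$ that is invertible at one point has a meromorphic inverse [18].
* A Toeplitz operator is Fredholm if its matrix symbol lies in the Wiener algebra and is invertible on the circle [19].

Property (M) is tested in three ways.

* **(T1)** A solution with entire data on $\phi=1$ must return to itself after continuation along a loop. This applies to plane waves $V(\phi)$.
* **(T2)** Suppose such solutions are given by ODEs in $\phi$, depend holomorphically on a parameter $\mu$, and are regular on $|\phi|=1$ at $\mu=0$. They then return to themselves along this circle for small $\mu$. Hence so does their $\mu$-derivative at $\mu=0$.
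* **(T3)** For diagonal coefficients, a solution for a principal submatrix of $V$, completed by zeros, solves the whole system. So it suffices to test submatrices.

In operator notation, the algorithm of [8] for eq. (1) reads

$$P\chi=W(I+\chi),\qquad \chi_{t_m}=\big(A^{(m)}+\tilde AC^{(m)}P\big)\chi+A^{(m)},\qquad V=(W-P)\tilde A.\tag{4}$$

Here $P$, $A^{(m)}$, $\tilde A$ are constant and $I+\chi$ is invertible. The further constraints imposed in [8] will not matter.

**Theorem 2.1.** Every $V$ obtained from (4) satisfies $F_{ml}V_{t_j}=0$ for all $m,l,j$, where
$$F_{ml}=(V_{t_m}+VC^{(m)}V)C^{(l)}-(V_{t_l}+VC^{(l)}V)C^{(m)}.$$
If $D\ge3$ and some $C^{(m)}\neq0$, this excludes a nonempty open set of Cauchy data for eq. (1).

**Proof:** Put $\Phi=I+\chi$, $\mathcal L_m=A^{(m)}+\tilde AC^{(m)}P$ and $U=P-W=P\Phi^{-1}$. Then $V=-U\tilde A$ and
$$\Phi_{t_m}=\mathcal L_m\Phi-\tilde AC^{(m)}P,\qquad U_{t_m}+VC^{(m)}U=-U\mathcal L_m.$$
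The second relation gives $F_{ml}=UN_{ml}$, where $N_{ml}=\mathcal L_m\tilde AC^{(l)}-\mathcal L_l\tilde AC^{(m)}$ is constant. Cross-differentiating the first gives $N_{ml}U=[\mathcal L_m,\mathcal L_l]$, which is also constant. Hence $N_{ml}V_{t_j}=0$, and so $F_{ml}V_{t_j}=0$.

These identities are covariant under linear changes of $t$. Choose coordinates with $t_1=0$ noncharacteristic and $C^{(2)}\ne0$. The data $V=t_3I$ give $F_{23}V_{t_3}=-C^{(2)}\neq0$ at the origin. This expression remains nonzero for all $C^1$-close data. ∎

Thus, wherever some $V_{t_j}$ is invertible, (4) gives only the classical Hopf–Cole solutions, for which $F_{ml}=0$.

**Theorem 2.2.** For $n,D\ge2$, the coefficients for which eq. (1) has (M) lie in a proper algebraic subset of the space of all coefficients.

**Proof:** Take columns $u,w$ and put $\phi=\sum_m(w^TC^{(m)}u)t_m$. Then $V=uw^T/\phi$ solves eq. (1). Let $\phi$ be noncharacteristic, let $\delta V(\phi)$ be a variation of this plane wave, and take a row $e\neq0$ with $eu=0$. The row $y=e\,\delta V$ has an arbitrary initial value and satisfies
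$$y'+yN/\phi=0,\qquad N=\sum_mC^{(m)}uw^TB^{(m)}B(\phi)^{-1}.$$
By (T2), $N$ has integer eigenvalues. Write $\operatorname{tr}N=R_1/R_2$, where $R_1$ and $R_2=\det B(\phi)$ are polynomials in $(u,w)$. Then (M) implies $R_2\,dR_1=R_1\,dR_2$, which is an algebraic condition on the coefficients.

This condition is nontrivial. With matrix units $E_{ij}$, take $B^{(1)}=C^{(2)}=E_{11}$, $B^{(2)}=I-E_{11}$, $C^{(1)}=E_{11}+E_{22}$, and all other coefficients zero. Then $\operatorname{tr}N=u_1w_1/(u_1w_1+u_2w_2)$ is not constant. ∎

### 2.2 Completely integrable PDEs in any dimension

Fix positive integers $d_1,d_2,s$ and put $d=d_1+d_2$, $D=d+2$, $n=sd$. Let $t=(x_0,\dots,x_{d_1},y_0,\dots,y_{d_2})$ and
$$\xi(\lambda)=\sum_{i=0}^{d_1}\lambda^i\partial_{x_i},\qquad \eta(\lambda)=\sum_{j=0}^{d_2}\lambda^j\partial_{y_j},\qquad K(\lambda)=K_0+\lambda K_1,$$
where $K_0,K_1$ are arbitrary constant $s\times n$ matrices.

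Split $V$ into $n\times s$ blocks, $V=(a_0,\dots,a_{d_1-1},b_0,\dots,b_{d_2-1})$. Define constant-coefficient polynomials $\alpha(\lambda),\beta(\lambda)$ by
$$a=\sum\lambda^ia_i=V\alpha,\qquad b=\sum\lambda^jb_j=V\beta.$$
For a polynomial $f=\sum_{k<d}\lambda^kf_k$ with $n\times s$ coefficients, write $[f]=(f_0,\dots,f_{d-1})$. We choose

$$B^{(x_i)}=[\lambda^i\beta],\quad B^{(y_j)}=-[\lambda^j\alpha],\quad \sum_i\lambda^iC^{(x_i)}=\alpha K,\quad \sum_j\lambda^jC^{(y_j)}=\beta K.\tag{5}$$

The left side of eq. (1) then equals $[E]$, and the equation becomes

$$E:=\xi b-\eta a+aKb-bKa=0\quad\text{for all }\lambda.\tag{6}$$

Since $[\xi+aK,\eta+bK]=EK$, it has a Lax pair.

For a linear form $\phi$, define the polynomials $\rho=\xi\phi$ and $\sigma=\eta\phi$. Then $VB(\phi)=[\rho b-\sigma a]$, so $B(\phi)$ is a Sylvester matrix and
$$\det B(\phi)=\pm\operatorname{Res}(\rho,\sigma)^s.$$
The resultant is irreducible, and $B(\phi)=0$ only for $\phi=0$. So the system is determined, and no linear change of variables lowers its dimension.

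Let $\mathcal P_+$ and $\mathcal P_-$ project a Fourier series on $|\lambda|=1$ onto nonnegative and negative powers. We work in the Wiener algebra of absolutely convergent series.

**Theorem 2.3.** Let $g(t,\lambda)$ be an $n\times s$ matrix, holomorphic near $t=0$, $|\lambda|=1$, with $\xi g=\eta g=0$ and $g(0,\lambda)=0$. For small $t$, the linear integral equation
$$w_-+\mathcal P_-(w_-Kg)=-\mathcal P_-g\tag{7}$$
has a unique solution. Put $w_+=\mathcal P_+(g+w_-Kg)$ and $\psi_\pm=I_s+Kw_\pm$. Then
$$a=-(\xi w_+)\psi_+^{-1},\qquad b=-(\eta w_+)\psi_+^{-1}\tag{8}$$
are polynomials of degrees less than $d_1$ and $d_2$, and they solve eq. (6).

**Proof:** The Neumann series solves (7), holomorphically in $t$. By construction $w_+=w_-(I+Kg)+g$. Therefore
$$\psi_+=\psi_-(I+Kg),\qquad \xi w_+=(\xi w_-)(I+Kg),$$
and $(\xi w_+)\psi_+^{-1}=(\xi w_-)\psi_-^{-1}$. For small $t$ both $\psi_\pm$ are close to $I$. Thus $\psi_+^{-1}$ contains only powers $\lambda^k$ with $k\ge0$, and $\psi_-^{-1}$ only those with $k\le0$. It follows that $a$ contains only powers $0\le k<d_1$. The same argument applies to $b$.

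So $w=w_+$ and $\psi=I+Kw$ satisfy
$$\xi w+a\psi=0,\qquad \eta w+b\psi=0.\tag{9}$$
These give $\xi\psi=-Ka\psi$ and $\eta\psi=-Kb\psi$. Hence $0=\eta\xi w-\xi\eta w=E\psi$. ∎

#### Fullness of the solution space

**Theorem 2.4.** Let $H=\{\phi=0\}$ be noncharacteristic, and let $V^0$ be any data holomorphic near $0\in H$. The solution of this Cauchy problem for eq. (6) is given by (7), (8), with $g$ found from $V^0$ by solving linear ODEs. Thus Theorem 2.3 gives every local analytic solution. Moreover, eq. (6) has property (M).

**Proof:** *1. Direct problem.* Put $\zeta=\sigma\xi-\rho\eta$. This vector field is tangent to $H$. Since the resultant is nonzero, $\zeta(\lambda)$ never vanishes and its coefficient of $\lambda^d$ is nonzero. By Bézout's identity there are linear forms $\ell_+$ and $\ell_-$ in $t$, polynomial in $\lambda$ and in $1/\lambda$ respectively, with
$$\zeta\ell_+=1,\qquad \lambda^{-d}\zeta\ell_-=1.$$
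Let $u=\sigma a^0-\rho b^0$, which has degree less than $d$. Define $w^0_\pm$ on $H$ by the linear ODEs
$$\zeta w^0_\pm+u(I+Kw^0_\pm)=0,\qquad w_\pm^0=0\ \text{ on }\ \ell_\pm=0.\tag{10}$$

For small $t$, $w^0_+$ is holomorphic in $|\lambda|<2$. After multiplication by $\lambda^{-d}$, eq. (10) has coefficients polynomial in $1/\lambda$, and its free term vanishes at infinity. Hence $w^0_-$ is holomorphic in $|\lambda|>1/2$ and vanishes at infinity.

The matrices $\Psi_\pm=I_n+w^0_\pm K$ solve $(\zeta+uK)\Psi=0$ and equal $I$ on $\ell_\pm=0$, so they are invertible. The difference $w^0_+-w^0_-$ solves the same homogeneous equation. Therefore
$$g=\Psi_-^{-1}(w^0_+-w^0_-)\tag{11}$$
satisfies $\zeta g=0$, $g(0,\lambda)=0$ and $I_n+gK=\Psi_-^{-1}\Psi_+$.

*2. Extension off $H$.* Choose polynomials with $r_1\rho+r_2\sigma=1$. Compose $g$ with the projection $t\mapsto t-\phi(t)(r_1\xi+r_2\eta)$ onto $H$. This projection sends $\xi$ to $r_2\zeta$ and $\eta$ to $-r_1\zeta$. So the extended function satisfies $\xi g=\eta g=0$, and Theorem 2.3 yields a solution $V$.

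*3. Cauchy data.* On $H$, eq. (11) reads $w^0_+=w^0_-(I+Kg)+g$. Uniqueness in (7) gives $w_\pm=w_\pm^0$ there. Comparing (9) with (10), we get $\sigma a-\rho b=u$ on $H$. This means $VB(\phi)=V^0B(\phi)$, so $V=V^0$ on $H$. The Cauchy–Kovalevskaya theorem gives uniqueness.

*4. Meromorphy.* If $V^0$ is entire, the construction gives $g$ holomorphic on $\mathbb C^D\times(\mathbb C\setminus0)$, with
$$\det(I_s+Kg)=\det(I_n+gK)\ne0.$$
The operator in (7) is the Toeplitz operator with symbol $I_s+Kg$. It is Fredholm, entire in $t$, and the identity at $t=0$. Hence $w_\pm$ are meromorphic in $t$. By (8), $V$ is rational in finitely many Taylor coefficients of $w_+$ and their derivatives. The denominators are powers of $\det\psi_+(t,0)\not\equiv0$, so $V$ is meromorphic. ∎

#### Construction of explicit solutions

For $s=1$, eq. (7) is solved by quadratures. Put $\Theta=\exp\mathcal P_+\log(1+Kg)$. Divide $w_+=w_-(1+Kg)+g$ by $\Theta$ and apply $\mathcal P_+$. This gives
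$$w_+=\Theta\,\mathcal P_+(g/\Theta).$$
With (8), this is the general solution in closed form.

For any $s$, take numbers $\mu_j$ and $n\times s$ matrices $f_j(t)$ with
$$K(\mu_j)f_j=0,\qquad \xi(\mu_j)f_j=\eta(\mu_j)f_j=0.$$
Each $f_j$ may depend arbitrarily on $D-2$ variables. For $w=\sum f_j/(\lambda-\mu_j)$, the matrix $\psi=I+K_1\sum f_j$ does not depend on $\lambda$. So (9), and hence (6), holds with
$$a=-\sum_j\frac{\xi(\lambda)-\xi(\mu_j)}{\lambda-\mu_j}f_j\;\psi^{-1},\qquad b=-\sum_j\frac{\eta(\lambda)-\eta(\mu_j)}{\lambda-\mu_j}f_j\;\psi^{-1}.$$
For $s=1$, real exponentials $f_j$ with $K_1f_j>0$ give multi-kink solutions bounded on $\mathbb R^D$, with any number of exponents.

*Remark:* The choice $d_1=d_2=s=1$, $K=(1,\lambda)$, $V=\begin{pmatrix}u&q\\p&v\end{pmatrix}$ gives (3). This is a complex form of the equations behind the 't Hooft ansatz [20]. For $D=4$ and any $s$, the pair $Ka,Kb$ solves SDYM with group $GL(s)$. For all $D$, the rows $K_0V,K_1V$ obey a closed nonlinear system, and the remaining rows then obey linear equations.

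### 2.3 Diagonal coefficients: classification

Let all $B^{(m)},C^{(m)}$ be diagonal. Put
$$X_j=\sum_mB^{(m)}_j\partial_{t_m}\neq0,\qquad \theta_k=\sum_mC^{(m)}_kt_m,\qquad c_{jk}=X_j\theta_k.$$
For the columns $v_j$ of $V$, eq. (1) reads
$$X_jv_j+\sum_kc_{jk}V_{kj}v_k=0.\tag{12}$$
A form $\phi$ is noncharacteristic when all $\kappa_j=X_j\phi$ are nonzero.

After rescaling the equations we may assume that parallel $X_j$ are equal. Group the indices into *classes* with equal $X_j$. Draw an arrow $J\to J'$ between classes if $c_{jk}\ne0$ for some $j\in J$, $k\in J'$. An arrow $J\to J$ is a *loop*. Connected components are taken without regard to the direction of arrows.

**Theorem 2.5.** Eq. (12) has (M) if and only if each connected component is of one of two types.

* *Plane type:* its vectors $X_j$ span a plane, and it has no loops.
* *Cascade type:* it has no directed cycle of length at least 2, and no class with a loop receives an arrow from another class.

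In both cases the Cauchy problem reduces to linear ODEs.

**Proof of sufficiency:** The columns of each component $\mathcal S$ obey a closed system. Let $V^0$ be entire data on $H$.

Suppose $\mathcal S$ is of plane type, with plane $\Pi$, and let $Y$ span $\Pi\cap H$. On $H$, take an entire invertible matrix $\Psi=(\psi_1,\dots,\psi_n)$ solving the linear ODE
$$Y\psi_k=(Y\theta_k)\Psi v^0_k\quad(k\in\mathcal S),$$
with the other columns equal to those of the identity matrix. For $k\in\mathcal S$, extend $\psi_k$ and $g_k=\Psi v_k^0$ off $H$ as constants along $X_k$.

The relation $X\psi_k=(X\theta_k)g_k$ holds for $X=Y$. It holds for $X=X_k$ because $c_{kk}=0$. Hence it holds for all $X\in\Pi$. The columns $v_j=\Psi^{-1}g_j$ are meromorphic, and $X_j(\Psi v_j)=0$ is eq. (12) multiplied by $\Psi$.

Suppose $\mathcal S$ is of cascade type. Treat each class after the other classes to which it points. Let $V_J$ consist of the columns in a class $J$, and let $V_{JJ}$ be its rows in $J$. For $j\in J$,
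$$X_jV_J+NV_J+V_Jc_JV_{JJ}=0,\qquad c_J=\operatorname{diag}(c_{jk})_{k\in J}.$$
Here $N$ has columns $c_{jk}v_k$ for $k\notin J$ and zero columns for $k\in J$. It involves only earlier classes without loops, so it is entire by induction.

The solution is $V_J=GZ^{-1}$, where
$$X_jG=-NG,\qquad X_jZ=c_JG_J,\qquad G|_H=V^0_J,\qquad Z|_H=I,$$
and $G_J$ denotes the rows of $G$ in $J$. It is meromorphic, and it is entire if $J$ has no loop.

**Proof of necessity:** *1. A rank-one solution.* Let $\Pi$ be any subspace and $\mathcal S=\{l:X_l\in\Pi\}$. Suppose each $l\in\mathcal S$ has $c_{lk}\ne0$ for some $k\in\mathcal S$. We claim that no arrow enters $\mathcal S$ from outside.

Suppose instead that $c_{jk}\neq0$ with $j\notin\mathcal S$, $k\in\mathcal S$. A generic form $\theta=\sum_{l\in\mathcal S}z_l\theta_l$ is nonzero on $X_j$ and on all $X_l$, $l\in\mathcal S$. Let $\phi$ be a generic extension of $\theta|_\Pi$. It is noncharacteristic, and $\nu=X_j\theta/\kappa_j$ is not an integer. Then
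$$V_{il}=z_l/\phi,\qquad V_{ij}=\phi^{-\nu}\qquad(i,l\in\mathcal S),$$
with all other entries zero, solves (12) and contradicts (T1).

Taking $\Pi$ to be a line, we see that a class with a loop receives no other arrow. So a component without cycles of length at least 2 is of cascade type.

*2. Long cycles.* In any other component take a shortest such cycle, of length $\ell$. Represent it by indices with $c_{j,j+1}\neq0$, $j\in\mathbb Z/\ell$. By Step 1 and minimality, all other $c_{jk}$ among these indices vanish. After rescaling the columns, plane waves in this submatrix satisfy
$$V_{ij}'+V_{i,j+1}V_{j+1,j}=0.$$
The solution $V_{ij}=1/\phi$ has the variation
$$\delta V_{ij}=\phi^{-1/\varepsilon}\Big(\varepsilon^{i-j}-\frac{\varepsilon^2}{2\varepsilon-1}\Big),\qquad \varepsilon=e^{2\pi\sqrt{-1}/\ell}.$$
For $\ell\ge3$ it is multivalued. Hence $\ell=2$ by (T2).

*3. The plane.* Now $c_{12}c_{21}\ne0$ and $c_{11}=c_{22}=0$. Let $\Pi=\operatorname{span}(X_1,X_2)$ and $\mathcal S=\{l:X_l\in\Pi\}$. The forms $\theta_1,\theta_2$ are independent on $\Pi$. So $\mathcal S$ is connected, and by Step 1 no arrow enters it.

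Suppose $c_{kk}\ne0$ for some $k\in\mathcal S$. By Step 1, $k$ is not in the class of 1 or 2, and $c_{1k}=c_{2k}=0$. Then $\theta_k|_\Pi=0$, a contradiction. Hence $\mathcal S$ has no loops.

*4. No arrow leaves $\mathcal S$.* Suppose $\theta_3|_\Pi\neq0$ with $3\notin\mathcal S$. By Steps 1 and 3, $c_{31}=c_{32}=c_{33}=0$. Choose a noncharacteristic $\phi$ for which the numbers $\alpha_l=c_{l3}/\kappa_l$, $l=1,2$, differ. Let $h$ be a linear form with $h|_\Pi=\phi|_\Pi$ and $X_3h=0$. Put $z_1=\kappa_2/c_{21}$, $z_2=\kappa_1/c_{12}$ and
$$V_{il}=z_l/\phi,\quad V_{i3}=0,\quad V_{3l}=z_ly_l,\quad V_{33}=h\qquad(i,l=1,2).$$
Let $y_l$ depend on $\phi$ and on the parameter $h-\phi$, with constant data at $\phi=1$. Eq. (12) becomes
$$y_1'+y_2/\phi+\alpha_1hy_1=0,\qquad y_2'+y_1/\phi+\alpha_2hy_2=0.$$
On $h=\phi$ put $f_\pm=\phi^{\pm1}e^{(\alpha_1+\alpha_2)\phi^2/4}(y_1\pm y_2)$ and $\delta=(\alpha_1-\alpha_2)/2$. Then
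$$f_+'=-\delta\phi^3f_-,\qquad f_-'=-\delta f_+/\phi.$$
The residue at $\phi=0$ is nilpotent and nonzero, so some solution contains $\log\phi$. This contradicts (T1). Thus $\mathcal S$ is a component of plane type. ∎

*Remark:* If $c_{jk}\ne0$ for all $j\ne k$ and the $X_j$ span three or more dimensions, then (M) fails. In the three-variable example of [8] one has $n=2$ and $\sum C^{(m)}B^{(m)}=0$. That example therefore has no loops and is at most two-dimensional.

## 3 Generalizations of $S$-integrable PDEs

### 3.1 First order equation with diagonal coefficients

Let the coefficients in eq. (2) be diagonal. Put $l_i=(L^{(m_1)}_i)$, $r_j=(R_j^{(m_2)})$, $X_{ij}=l_i\otimes r_j$ and $c_{ijk}=X_{ij}\theta_k$, with $\theta_k$ defined as before. Eq. (2) reads
$$X_{ij}V_{ij}+\sum_kc_{ijk}V_{ik}V_{kj}=0.\tag{13}$$
We write $\kappa_{ij}=X_{ij}\phi$.

If all $l_i$ are parallel, or all $r_j$ are, this is eq. (12) for $V$ or $V^T$, and Theorem 2.5 applies. Otherwise some pair of indices, say 1 and 2, has $l_1\nparallel l_2$ and $r_1\nparallel r_2$. The submatrix $\begin{pmatrix}u&q\\p&v\end{pmatrix}$ then obeys a system with four independent directions:
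$$\begin{aligned}&X_{11}u+c_{111}u^2+c_{112}pq=0,&&X_{12}q+(c_{121}u+c_{122}v)q=0,\\&X_{22}v+c_{222}v^2+c_{221}pq=0,&&X_{21}p+(c_{211}u+c_{212}v)p=0.\end{aligned}\tag{14}$$

**Theorem 3.1.** System (14) has (M) if and only if each of $u,v$ either has a linear equation or is absent from the equations for $p,q$. If (13) has (M), this condition holds for every such pair of indices.

**Proof:** Under the condition, $p$ and $q$ solve linear ODEs with entire coefficients, so they are entire. Then $u,v$ solve linear or Riccati ODEs with entire coefficients, so they are meromorphic.

Conversely, assume (M). By symmetry it suffices to show that $c_{121}\neq0$ forces $c_{111}=c_{112}=0$. If $c_{111}\ne0$, then
$$p=v=0,\qquad u=\frac{\kappa_{11}}{c_{111}\phi},\qquad q=\phi^{-c_{121}\kappa_{11}/(c_{111}\kappa_{12})}$$
is a solution that branches for generic $\phi$. So $c_{111}=0$. The same argument shows that if $c_{222}\ne0$, then $v$ is absent from the other three equations. We may therefore set $c_{222}=0$ without changing $u,p,q$.

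Suppose $c_{112}\ne0$, and put
$$\alpha=\frac1{\kappa_{12}}\Big(\frac{c_{121}c_{112}}{\kappa_{11}}+\frac{c_{122}c_{221}}{\kappa_{22}}\Big)\not\equiv0,\qquad \beta=\frac1{\kappa_{21}}\Big(\frac{c_{211}c_{112}}{\kappa_{11}}+\frac{c_{212}c_{221}}{\kappa_{22}}\Big).$$
For constant $p_0$, system (14) is solved by
$$u=-\frac{c_{112}f'}{\kappa_{11}},\quad v=-\frac{c_{221}f'}{\kappa_{22}},\quad q=e^{\alpha f},\quad p=p_0e^{\beta f},\qquad f''=p_0e^{(\alpha+\beta)f}.$$
Take $p_0=2/(\alpha+\beta)$ and $f=-p_0\log\phi$. If $\beta\not\equiv0$, the exponent of $q=\phi^{-2\alpha/(\alpha+\beta)}$ varies with $\kappa_{21}$. This contradicts (T1).

If $\beta\equiv0$, let $h$ be a linear form that agrees with $\phi$ on $X_{11},X_{12},X_{22}$ and has $X_{21}h=0$. The same formulas give a solution with $p_0=2(1+\mu h^2)/\alpha$, where $f$ now also depends on the parameter $h-\phi$. Keep the previous values of $f,f'$ at $\phi=1$. On $h=\phi$, the variation $G=\partial_\mu\log q|_{\mu=0}$ satisfies
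$$G''=2G/\phi^2+2.$$
Thus $G=\frac23\phi^2\log\phi$ plus a rational function, which contradicts (T2). The last assertion follows from (T3). ∎

The four-dimensional Liouville system of [8] has $c_{112}c_{121}\neq0$, so it does not have (M).

### 3.2 The multidimensional $N$-wave equation

The skew reduction of eq. (2) in [8] contains no equations for the diagonal entries of $V$, and we set them to zero. The equation takes the form
$$X_{ij}V_{ij}+\sum_{k\ne i,j}c_{ijk}V_{ik}V_{kj}=0\quad(i\neq j),\qquad X_{ij}=l_i\wedge l_j,\quad c_{ijk}=-c_{jik}.\tag{15}$$
We allow arbitrary constants $c_{ijk}$ with this symmetry. The classical (2+1)-dimensional equation has $l_i\in\mathbb C^3$ and $c_{ijk}=[ijk]:=\det(l_i,l_j,l_k)$.

**Theorem 3.2.** Let $n\ge3$. Suppose any three $l_i$ are independent and $c_{ijk}\ne0$ for distinct $i,j,k$. Then eq. (15) has (M) if and only if the $l_i$ span three dimensions and a rescaling $V_{ij}\to\gamma_{ij}V_{ij}$, with $\gamma_{ij}=\gamma_{ji}\neq0$, makes it the classical equation.

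**Proof of necessity:** *1. Dimension.* Take any four indices, called $1,2,3,4$. In Steps 1 and 2, $\{i,j,k\}=\{1,2,3\}$. Put $z_k=\kappa_{ij}/c_{ijk}$ and let $\omega$ be any linear form. Set
$$V_{ik}=z_k/\phi,\qquad V_{4i}=0,\qquad V_{i4}=e^{\omega}y_i(\phi).$$
This solves (15) if
$$y'+(M/\phi+\Lambda)y=0,\qquad M_{ii}=0,\quad M_{ik}=\frac{c_{i4k}\kappa_{ij}}{c_{ijk}\kappa_{i4}},\quad \Lambda=\operatorname{diag}\Big(\frac{X_{i4}\omega}{\kappa_{i4}}\Big).\tag{16}$$
By (T1), all solutions of (16) are single-valued. Taking $\omega=0$, we see that $M$ has integer eigenvalues. Hence $\det M$ and $\Sigma=\sum_{i<k}M_{ik}M_{ki}$ do not depend on $\phi$.

If $l_1,\dots,l_4$ were independent, the six $\kappa$'s would be independent variables. Then $\Sigma$ would be a sum of three distinct nonconstant Laurent monomials, which is impossible. So all $l_i$ lie in one three-dimensional space.

*2. Exponents.* Now $\kappa_{ij}=\det(l_i,l_j,h)$ for a vector $h$ representing $\phi$. Write $c_{ijk}=\epsilon_{ij|k}[ijk]$, so that $\epsilon_{ij|k}=\epsilon_{ji|k}$. Then $M_{ik}=e_{ik}M^0_{ik}$, where $e_{ik}=\epsilon_{i4|k}/\epsilon_{ij|k}$ and $M^0$ is the matrix (16) of the classical equation.

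Neither $M^0$ nor $\Lambda$ changes under a change of basis or a rescaling of the $l$'s. We compute them with $l_1,l_2,l_3$ the unit vectors and $l_4=(1,1,1)$:
$$(\kappa_{14},\kappa_{24},\kappa_{34})=(h_3-h_2,\;h_1-h_3,\;h_2-h_1),\qquad M^0_{ik}=\frac{h_k}{\kappa_{i4}}\frac{\partial\kappa_{i4}}{\partial h_k}.$$
This gives
$$M^0_{ik}M^0_{ki}=\frac{h_ih_k}{(h_j-h_i)(h_j-h_k)}.$$
At $h_j=0$ this product equals 1, while the other two products and $\det M$ vanish. Hence $e_{ik}e_{ki}=\Sigma$ and $\det M=0$. The eigenvalues of $M$ are $0,\pm\sqrt\Sigma$, so $\Sigma$ is a positive integer.

*3. Rescaling.* Put $Q_{ik|j}=\epsilon_{ij|k}\epsilon_{kj|i}$. Step 2 says that $Q_{ik|4}/Q_{ik|j}$ is a positive integer. The four indices were arbitrary, so its inverse is one too. Thus $Q_{ik|j}=Q_{ik}$ does not depend on $j$. For $n=3$ this is automatic.

A rescaling multiplies $\epsilon_{ij|k}$ by $\gamma_{ik}\gamma_{kj}/\gamma_{ij}$, and $Q_{ik}$ by $\gamma_{ik}^2$. So we can make all $Q_{ik}=1$. The three $\epsilon$'s of each triple then have pairwise products 1, and they equal a common sign $\epsilon_{ijk}$. A further rescaling with $\gamma_{ij}=\epsilon_{ijn}$ and $\gamma_{in}=1$ makes all $\epsilon_{ijn}=1$.

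*4. Signs.* Apply (16) to any remaining triple, with $n$ in the role of 4. Then $M=\epsilon_{123}M^0$, with eigenvalues $0,\pm1$.

All solutions of (16) are single-valued, hence meromorphic at $\phi=0$. Their possible orders are $-1,0,1$, each with a one-dimensional space of leading coefficients. So all three orders occur. Take a solution $y=u/\phi+y^{(0)}+\cdots$ with $u\neq0$. Then
$$Mu=u,\qquad My^{(0)}+\Lambda u=0.$$
Since $\sum_i\kappa_{i4}=0$, the row $(\kappa_{14},\kappa_{24},\kappa_{34})$ annihilates $M$. It follows that $\sum_iu_iX_{i4}\omega=0$ for all $\omega$, that is, $(\sum u_il_i)\wedge l_4=0$. So $u$ is proportional to $(1,1,1)^T$. Euler's identity gives $M^0u=u$, and therefore $\epsilon_{123}=1$.

**Proof of sufficiency:** We adapt the Gelfand–Levitan method [4, 5] to entire data. Let $t\in\mathbb C^3$, since any other variables are parameters. Put $\theta_k=l_k\cdot t$ and $X_{ij}=l_i\times l_j$, so that $X_{ij}\theta_k=[ijk]$.

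Let $V^0$ be entire on a noncharacteristic plane $H\ni0$. Take nonzero $Y_i\in H$ with $Y_i\theta_i=0$. Then $Y_i\theta_k\ne0$ for $k\neq i$. Consider on $H$ the linear system
$$Y_iZ_i+\sum_{k\ne i}(Y_i\theta_k)V^0_{ik}Z_k=0.\tag{17}$$

*1. A Goursat problem.* Fix a linear form $\tau$ on $H$ with all $Y_i\tau\ne0$. For each $j$ and $\lambda$, let $Z_i=\Gamma_{ij}(t,\lambda)$ solve (17) with
$$\Gamma_{ij}=V^0_{ij}\ \text{ on }\theta_j=\lambda\quad(i\ne j),\qquad \Gamma_{jj}=0\ \text{ on }\tau=0.$$
Integrate the $i$-th equation along the segment in direction $Y_i$ from $t$ to its data line. For large $c$, the quantity $\Delta=|\tau|+c|\theta_j-\lambda|$ decreases along all these segments at a rate bounded below. The $m$-th term of the Picard series is therefore $O((\mathrm{const}\cdot\Delta)^m/m!)$ on compact sets. Hence $\Gamma$ exists and is entire.

*2. The kernel.* Consider
$$\Gamma_{ij}(t,\lambda)+\sum_k\int_0^{\theta_k(t)}\Gamma_{ik}(t,\mu)F_{kj}(\mu,\lambda)\,d\mu=F_{ij}(\theta_i(t),\lambda).\tag{18}$$
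Restrict it to a line through 0 in $H$ on which no $\theta_k$ vanishes identically. There it is a Volterra equation for $F$ with entire coefficients, so it has an entire solution.

For fixed $j,\lambda$, the difference of the two sides of (18) satisfies (17). This follows by applying $Y_i$ and using $\Gamma_{ik}(t,\theta_k)=V^0_{ik}$ for $k\neq i$. The difference vanishes on the chosen line, which is noncharacteristic for (17). So (18) holds on all of $H$.

*3. The solution.* Now regard (18) as an equation for $\Gamma$ at any $t\in\mathbb C^3$. After the segments are rescaled to $[0,1]$, it is a Fredholm equation whose kernel is entire in $t$ and zero at $t=0$. Thus $V_{ij}=\Gamma_{ij}(t,\theta_j(t))$, $i\neq j$, is meromorphic. By uniqueness it equals $V^0_{ij}$ on $H$.

Apply $X_{ij}$ to (18) and use uniqueness again:
$$X_{ij}\Gamma_{ij}+\sum_{k\neq i,j}[ijk]\,V_{ik}\Gamma_{kj}=0.$$
Since $X_{ij}\theta_j=0$, setting $\lambda=\theta_j(t)$ gives the classical equation. ∎

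## 4 Conclusions

The question raised in [8] has a positive answer. In every dimension $D\ge4$, eq. (1) with coefficients (5) is completely integrable, and (7), (8) give all its local analytic solutions. The algorithm of [8] cannot give them all. With diagonal coefficients, property (M) holds for eq. (1) only for two-dimensional Hopf–Cole systems and cascades of linear and Riccati ODEs. The $N$-wave equation (15) in general position has it only in the classical case.

The negative results concern property (M) for the complex equations, and they do not exclude families of particular solutions. We have not classified all non-diagonal coefficients or the degenerate cases of (15). For eq. (13) with $n>2$, Theorem 3.1 gives only a necessary condition. The second order equations of [8] are not treated here.
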